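\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title[A short proof of boundary gradient estimates]{A short proof of boundary H\"older gradient estimates for fully nonlinear degenerate or singular parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yun's pointwise boundary $C^{1,\alpha}$-estimates for $u_t=|Du|^\gamma F(D^2u)+f$, $\gamma>-1$. The solution is trapped between two planes, and one iteration closes the angle between them, whether or not the gradient vanishes at the boundary point. The only result quoted is the Jensen--Ishii lemma, and $F$ need not be convex or concave. For $\gamma<0$, an example shows that the estimate as originally stated fails on rapidly moving boundaries. We prove it when the time exponent of the boundary exceeds $1/(2+\gamma)$, and this threshold cannot be lowered.
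\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior at a lateral boundary point of viscosity solutions to
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
	u_t&=|Du|^\gamma F(D^2u)+f &&\text{in }\Omega\cap Q_1\\
	u&=g &&\text{on }\partial_p\Omega\cap Q_1.
\end{aligned}\right.
\end{equation}
Here $F$ is uniformly elliptic and $\gamma>-1$, so that the diffusion degenerates ($\gamma>0$) or blows up ($\gamma<0$) where $Du=0$. Yun \cite{Yun25} obtained pointwise $C^{1,\alpha}$-estimates for this problem when $F$ is convex or concave. That proof regularizes the equation, solves the regularized problem classically, and applies the weak Harnack inequality to functions of the gradient. It also needs a separate theory of small perturbation solutions and several compactness arguments.

Our aim is to show that these steps can be dispensed with. We use one doubling of variables, two explicit barriers and one iteration.

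\subsection{Main results}
The operator $F$ is only assumed to satisfy the ellipticity condition \eqref{F}. A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$ and $\gamma$. We begin with the model problem.

\begin{theorem}[Estimates on a flat boundary]\label{thm:flat}
Let $\gamma>-1$. There is a universal $\bar\alpha\in(0,1)$, with $\bar\alpha<\frac1{1+\gamma}$, for which the following holds. If $|p|\le1$, $p_n=0$, and $u$ is a bounded viscosity solution to
\[
	u_t=|Du+p|^\gamma F(D^2u)\quad\text{in }Q_1^+,\qquad u=0\quad\text{on }S_1,
\]
then there is $a\in\mathbb R$ with $|a|\le C$ and
\[
	|u(x,t)-ax_n|\le C\big(|x|^{1+\bar\alpha}+|t|^{\frac{1+\bar\alpha}{2-\bar\alpha\gamma}}\big)\quad\text{in }Q_{1/2}^+ .
\]
The constant $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$ and $\|u\|_{L^\infty(Q_1^+)}$.
\end{theorem}

In the next two theorems, coordinates are chosen so that the boundary point is the origin and the inner normal is $e_n$. We assume that $f\in C(\Omega)\cap L^\infty(\Omega)$ and that $u\in C(\overline\Omega)$ is a viscosity solution to \eqref{eq:main} with $u(0,0)=g(0,0)$. The pointwise H\"older classes and the notion of flatness are defined in Section~\ref{sec:holder}.

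\begin{theorem}[Estimates for the degenerate equations]\label{thm:deg}
Let $\gamma\ge0$ and $\alpha\in(0,\bar\alpha)$, and let $g$ and $\partial_p\Omega$ belong to $C^{1,\alpha}_\gamma(0,0)$. Then there is an affine function $L(x)$ with $|DL|\le C$ and
\[
	|u(x,t)-L(x)|\le C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}2}\big)\quad\text{in }\Omega\cap Q_1 .
\]
The constant $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, $\alpha$, $\|u\|_{L^\infty(\Omega)}$, $\|f\|_{L^\infty(\Omega)}$, $\|g\|_{C^{1,\alpha}_\gamma(0,0)}$ and $[\partial_p\Omega]_{C^{1,\alpha}_\gamma(0,0)}$.
\end{theorem}

\begin{theorem}[Estimates for the singular equations]\label{thm:sing}
Let $-1<\gamma<0$ and $\alpha\in(0,\bar\alpha)$, and let $g$ and $\partial_p\Omega$ belong to $C^{1,\alpha}(0,0)$. Suppose that, for some $K>0$, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
	\item $\Omega$ is $K(|x|^{1+\alpha}+|t|^b)$-flat in $Q_1$ for some $b>\frac1{2+\gamma}$;
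	\item $|u(x,t)-u(0,0)|\le K(|x|+|t|^{1/2})$ in $\Omega\cap Q_1$.
\end{enumerate}
Then there is an affine function $L(x)$ with $|DL|\le C$ and
\[
	|u(x,t)-L(x)|\le C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2-\alpha\gamma}}\big)\quad\text{in }\Omega\cap Q_1 .
\]
The constant $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, $\alpha$, $\|u\|_{L^\infty(\Omega)}$, $\|f\|_{L^\infty(\Omega)}$, $\|g\|_{C^{1,\alpha}(0,0)}$, $[\partial_p\Omega]_{C^{1,\alpha}(0,0)}$, $K$ and, in case \textup{(a)}, $b$.
\end{theorem}

Theorems~\ref{thm:flat} and~\ref{thm:deg} are \cite[Theorems 1.1 and 1.2]{Yun25} with the convexity assumption removed. As in that paper, $\bar\alpha$ is a small exponent that is not computed. Theorem~\ref{thm:sing} corresponds to \cite[Theorem 1.3]{Yun25}, which is stated with neither (a) nor (b). We do not prove the statement in that form, because it is false.

\begin{theorem}[A counterexample on a moving boundary]\label{thm:example}
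Let $-1<\gamma<0$ and $\frac12<b<\frac1{2+\gamma}$. There are $K,c>0$, $\mu\in(0,1)$ and a function $u\in C(\overline\Omega)$, where $\Omega=Q_2\cap\{x_n>-K|t|^b\}$, such that $u$ is smooth with $Du\neq0$ in $\Omega$ and
\[
	u_t=|Du|^\gamma\Delta u\ \text{ in }\Omega,\qquad
	u=0\ \text{ on }\{x_n=-K|t|^b\},\qquad
	u(x,0)=c\,x_n^{\mu}.
\]
\end{theorem}

In this example $\partial_p\Omega\in C^{1,\alpha}(0,0)$ for every $\alpha\le2b-1$, but $u$ is not even Lipschitz at the origin. Hence the threshold in (a) cannot be lowered; we do not decide whether equality may be allowed there. Condition (a) holds automatically on cylinders, with $b=1$ and $K=[\partial_p\Omega]_{C^{1,\alpha}(0,0)}$. Condition (b) follows from the conclusion of Theorem~\ref{thm:sing}. Thus, under the hypotheses of \cite[Theorem 1.3]{Yun25}, the expansion holds if and only if (b) does.

\subsection{Related works}
Interior gradient estimates for equations of this type are due to Imbert--Jin--Silvestre \cite{IJS19} in the quasilinear case and to Lee--Lee--Yun \cite{LLY24} for convex or concave $F$. Source terms were treated in the quasilinear case by Attouchi \cite{Att20} and Attouchi--Ruosteenoja \cite{AR20}. Wang \cite{Wan26} recently obtained interior estimates without convexity when $|\gamma|$ and $\Lambda/\lambda-1$ are small.

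At the boundary, Lieberman \cite{Lie93} treated equations in divergence form, and Lian--Zhang \cite{LZ22} developed the pointwise theory of uniformly parabolic equations. The works closest to ours are \cite{Yun25} and its quasilinear predecessor by Lee--Lian--Yun--Zhang \cite{LLYZ25}. Since the solution in Theorem~\ref{thm:example} depends only on $x_n$ and $t$, after a dilation of time it also shows that \cite[Theorem 1.1]{LLYZ25} needs an additional hypothesis when $\gamma<0$. The exponent $\frac1{2+\gamma}$ is the one in the Petrovski\u{\i} criterion of Bj\"orn--Bj\"orn--Gianazza \cite{BBG17} for the $(2+\gamma)$-parabolic equation.

\subsection{Strategy of the proof}
We follow the scheme of Krylov's boundary estimate \cite{Kry83}, in which $u$ lies between two planes and the angle between them decreases from one scale to the next. In \cite{LLYZ25,Yun25} this scheme is used when the tangential gradient is large. We make it work in all cases by propagating the inequality
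\[
	|u-q\cdot x|\le\omega(x_n+\delta),
\]
rescaled at each step so that $\max\{|q|,\omega\}=1$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{A modulus of continuity that is uniform in $q$ and $\omega$.}
We apply the method of Ishii--Lions \cite{IL90} to $(u-q\cdot x)/\omega$. Our modulus has a concave corner, so that its slope skips the range in which the test gradient could cancel $q$. No preliminary Lipschitz estimate is then needed. Continuity in time follows from a barrier, as in \cite{IJS19}.

\item \textbf{An alternative at the steeper plane.}
One of the two planes has slope at least $1$, so the equation is uniformly parabolic for barriers close to it, as in Savin's theory of small perturbations \cite{Sav07}. If $u$ separates from this plane at one point, a Hopf barrier tilts the plane toward $u$. Otherwise $u$ is close to this plane everywhere, and it becomes the middle of a narrower wedge. This is a pointwise analogue of the alternative of DiBenedetto--Friedman \cite{DF85}. The use of a single point and a barrier resembles the argument of De Silva \cite{DeS11}.

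\item \textbf{No approximation.}
The barrier is a strict subsolution, so it tolerates small errors in $f$, $g$ and $\partial_p\Omega$. These errors are absorbed by the term $\delta$, and the general problem is treated together with the flat one.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:int} gives the interior modulus of continuity, and Section~\ref{sec:step} the improvement at one scale. Theorems~\ref{thm:flat}--\ref{thm:sing} are proved in Section~\ref{sec:gen}. Section~\ref{sec:example} contains the counterexample and is not needed for the estimates.

\section{Preliminaries}\label{sec:pre}

\begin{notation}
We use the following conventions.
\begin{itemize}
	\item $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$, $Q_r=Q_r(0,0)$, and $Q_r^m=B_r\times(-m^{-\gamma}r^2,0)$. These cylinders are open; all estimates extend to $t=0$ by continuity.
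	\item $Q_r^+=Q_r\cap\{x_n>0\}$ and $S_r=Q_r\cap\{x_n=0\}$.
	\item $\Omega\subset\mathbb R^{n+1}$ is open, and $\partial_p\Omega$ consists of the points $(x,t)\in\partial\Omega$ for which no cylinder $Q_r(x,t)$ is contained in $\Omega$.
\end{itemize}
\end{notation}

\subsection{Structural hypothesis on \texorpdfstring{$F$}{F}}
Fix $0<\lambda\le\Lambda$. Let $\mathcal M^-(M)$ and $\mathcal M^+(M)$ be the infimum and the supremum of $\operatorname{tr}(AM)$ over $\lambda I\le A\le\Lambda I$. We assume that, for all symmetric matrices $M$ and $N$,
\begin{equation}\label{F}\tag{F}
	F(0)=0\quad\text{and}\quad \mathcal M^-(M-N)\le F(M)-F(N)\le\mathcal M^+(M-N).
\end{equation}

\subsection{Viscosity solutions}
We use the same notion of solution as \cite{Yun25}, which goes back to Demengel \cite{Dem11}.

\begin{definition}\label{def:visc}
A continuous function $u$ is a \emph{subsolution} to $u_t=|Du|^\gamma F(D^2u)+f$ if the following hold at every point $(x_0,t_0)$ of its domain.
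\begin{enumerate}[label=(\roman*)]
	\item If $\varphi$ is $C^2$ in $x$ and $C^1$ in $t$, $u-\varphi$ has a local maximum at $(x_0,t_0)$, and $D\varphi(x_0,t_0)\ne0$, then $\varphi_t\le|D\varphi|^\gamma F(D^2\varphi)+f$ at $(x_0,t_0)$.
	\item If $\psi\in C^1$, $\delta>0$, and $\sup_{|t-t_0|<\delta}(u(x,t)-\psi(t))=u(x_0,t_0)-\psi(t_0)$ for all $x\in B_\delta(x_0)$, then $\psi'(t_0)\le f(x_0,t_0)$.
\end{enumerate}
It is a \emph{solution} if, in addition, $-u$ is a subsolution for the operator $-F(-M)$ and the source $-f$. The equation in Theorem~\ref{thm:flat} means that $u+p\cdot x$ is a solution with $f=0$.
\end{definition}

Condition (ii) enters only through the following known fact; compare \cite{OS97}, \cite[Appendix]{Dem11} and \cite[Section 2]{Wan26}. We include its proof. Throughout the paper,
\[
	\kappa=2+\frac1{1+\gamma},\qquad\text{so that}\qquad(\kappa-1)\gamma+\kappa-2=1+\gamma>0 .
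\]

\begin{lemma}\label{lem:vertex}
Let $u$ be a subsolution, $\psi\in C^1$ and $N>0$. If $u-\psi(t)-N|x-x_0|^\kappa$ has a local maximum at $(x_0,t_0)$, then $\psi'(t_0)\le f(x_0,t_0)$.
\end{lemma}

\begin{proof}
Let $(x_0,t_0)=(0,0)$ and let the maximum be $0$. With $\psi_1=\psi+t^2$, we have $u-\psi_1\le N|x|^\kappa-t^2$ on some set $\overline{B_r}\times[-r,r]$. Let $(x_y,t_y)$ maximize $u-\psi_1-2N|x-y|^\kappa$ on this set. Then $(x_y,t_y)\to(0,0)$ as $y\to0$. If $x_y\ne y$ along a sequence $y\to0$, then (i) gives $\psi_1'(t_y)\le C|x_y-y|^{1+\gamma}+f(x_y,t_y)$, and we pass to the limit.

Otherwise $x_y=y$ for all small $y$. Then $H(y)=\max_{|t|\le r}(u(y,t)-\psi_1(t))$ satisfies $H(x)\le H(y)+2N|x-y|^\kappa$ for all small $x$ and $y$, so $H\equiv H(0)=0$ near the origin. It follows that $t_y^2\le N|y|^\kappa$, and hence $|t_y|\le|y|$ for small $y$. Thus (ii) applies to $\psi_1$ with a small $\delta$.
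\end{proof}

From now on we use only (i) and the conclusion of Lemma~\ref{lem:vertex}, for $u$ and for $-u$. These properties are preserved by translations, spatial rotations and the scaling
\begin{equation}\label{scaling}
	\tilde u(x,t)=\frac{u(rx,Tt)}{rm},\qquad \tilde f(x,t)=\frac{T}{rm}f(rx,Tt),\qquad T=m^{-\gamma}r^2 .
\end{equation}
This scaling takes $Q_r^m$ to $Q_1$, and the new operator $\frac rmF(\frac mrM)$ again satisfies \eqref{F}.

\begin{remark}\label{rmk:past}
As usual, contact in the past suffices. Suppose that $u$ is a subsolution in $Q_r(x_0,t_0)$, continuous in the closure, and that $u-\varphi$ attains its maximum over the closure at $(x_0,t_0)$, where $D\varphi\ne0$. Then $\varphi_t\le|D\varphi|^\gamma F(D^2\varphi)+\|f\|_{L^\infty}$ at this point. To see this, apply (i) at the maximum points of $u-\varphi-|x-x_0|^4-(t-t_0)^2-\varepsilon/(t_0-t)$, which tend to $(x_0,t_0)$ as $\varepsilon\to0$.
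\end{remark}

\subsection{H\"older spaces}\label{sec:holder}
Given a cylinder $Q$ and a continuous function $h\ge0$, possibly constant, we say that $\Omega$ is \emph{$h$-flat in $Q$} if
\[
	Q\cap\{x_n>h\}\subset\Omega\cap Q\subset\{x_n\ge-h\}.
\]
In that case $|x_n|\le h$ on $\partial\Omega\cap Q$.

\begin{definition}
Let $d=|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{2-\alpha\gamma}}$. We write $\partial_p\Omega\in C_\gamma^{1,\alpha}(0,0)$ if $\Omega$ is $Nd$-flat in $Q_1$ for some $N$, and $[\partial_p\Omega]_{C_\gamma^{1,\alpha}(0,0)}$ is the least such $N$. We write $g\in C_\gamma^{1,\alpha}(0,0)$ if
\[
	|g(x,t)-g(0,0)-p\cdot x|\le Nd\quad\text{on }\partial_p\Omega\cap Q_1
\]
for some $p\in\mathbb R^n$ and $N\ge0$, and $\|g\|_{C_\gamma^{1,\alpha}(0,0)}$ is the least value of $|g(0,0)|+|p|+N$. The classes $C^{1,\alpha}(0,0)$ are defined in the same way with $d=|x|^{1+\alpha}+|t|^{\frac{1+\alpha}2}$.
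\end{definition}

As in the proofs in \cite{Yun25}, the radius in this definition is normalized to $1$. Our argument applies unchanged to a smaller radius, on which the constants then depend.

\subsection{The Jensen--Ishii lemma}
The one result that we quote is the following case of \cite[Theorem 3.2]{CIL92}. Here $\overline J^{2,+}$ and $\overline J^{2,-}$ denote the closed second-order superjets and subjets.

\begin{lemma}\label{lem:JI}
Let $v$ be continuous on an open subset of $\mathbb R^k$. Suppose that $v(z)-v(w)-\Phi(z,w)$ has a local maximum at $(z_0,w_0)$ and that $\Phi$ is $C^2$ near this point. Then there are symmetric matrices $X$ and $Y$ such that, with derivatives taken at $(z_0,w_0)$,
\[
	(D_z\Phi,X)\in\overline J^{2,+}v(z_0),\qquad(-D_w\Phi,Y)\in\overline J^{2,-}v(w_0),\qquad
	\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Phi+I .
\]
\end{lemma}

We apply it in the variables $(x,t)\in\mathbb R^{n+1}$. Since the operator is continuous away from $Du=0$, the inequality in Definition~\ref{def:visc}(i) extends to closed jets with nonzero spatial gradient.

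\section{Interior estimates for the deviation from a plane}\label{sec:int}
In this section and the next, we write
\begin{equation}\label{v}
	v=\frac{u-q\cdot x}{\omega},\qquad\text{where }q\in\mathbb R^n,\quad\omega>0,\quad\max\{|q|,\omega\}=1 .
\end{equation}
Replacing $(u,q)$ by $(-u,-q)$ turns $v$ into $-v$, so each one-sided estimate has a mirror image.

In both lemmas below, $R\in(0,1)$ and $u\in C(\overline{Q_R})$ is a solution in $Q_R$ with $|v|\le2$ and $|f|\le\omega$. The constants depend only on $R$ and universal quantities, and not on $q$ or $\omega$.

\begin{lemma}[Continuity in space]\label{lem:space}
We have $|v(x,t_0)-v(0,t_0)|\le C|x|^{1/2}$ for $|x|\le R$ and $-R^2/2<t_0<0$.
\end{lemma}

\begin{proof}
Let $K=30/R^2$. Choose a $C^2$ function $\vartheta\ge0$ on $[-R^2,0]$ that vanishes at $t_0$, equals $5$ at both endpoints, and satisfies $\vartheta'\ge-K$. For a large constant $L$, set
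\[
	\phi(d)=L\sqrt d+3L\min\big\{\sqrt d,\ L\omega/|q|\big\},
\]
where $L\omega/|q|=\infty$ if $q=0$. By symmetry it suffices to prove that $v(x,t_0)-v(0,t_0)\le\phi(|x|)$. If this fails, then the maximum of
\[
	v(x,t)-v(y,s)-\phi(|x-y|)-K|y|^2-\vartheta(t)-(t-s)^2/\varepsilon
\]
over $\overline{Q_R}\times\overline{Q_R}$ has a positive lower bound independent of $\varepsilon$. At a maximum point, each of the last four terms has absolute value less than $4$. So $|y|<R/2$ and $d=|x-y|<16/L^2<R/2$. We fix $\varepsilon$ so small that $t$ and $s$ lie in $(-R^2,0)$ and, by uniform continuity of $v$, that $d>0$.

\emph{The gradients.} The function $\phi$ is the minimum of two smooth branches, and the maximum persists if we replace $\phi$ by a branch that is active at $d$. Let $P$ be the derivative of this branch at $d$, and put $H=P/d$ and $e=(x-y)/d$. The second derivative of the branch is $-H/2$, and $H\ge P\ge L/2$. The corner of $\phi$ is placed so that
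\[
	\text{either}\quad\omega P\ge2|q|\quad\text{or}\quad\omega P\le|q|/2 .
\]
The test gradients for $u$ at the two points are $q_1=q+\omega Pe$ and $q_2=q_1-2K\omega y$. They therefore satisfy
\[
	\tfrac12\le\tfrac12\max\{|q|,\omega P\}\le|q_1|\le2P\qquad\text{and}\qquad|q_2-q_1|\le4K|q_1|/P .
\]
Thus $A_i=|q_i|^\gamma$ satisfy $A_1\ge2^{-|\gamma|}\min\{1,P^\gamma\}$, and $A_2/A_1\to1$ uniformly as $L\to\infty$.

\emph{The Hessians.} Let $X$ and $Y$ be the spatial blocks of the matrices given by Lemma~\ref{lem:JI}. The operator $G(M)=F(\omega M)/\omega$ satisfies \eqref{F}. The time derivatives in the two jets differ by $\vartheta'(t)\ge-K$, so subtracting the viscosity inequalities gives
\begin{equation}\label{subtract}
	A_2G(Y)-A_1G(X)\le K+2 .
\end{equation}
With $Z=H(I-\frac32e\otimes e)$, we also have
\[
	X\xi\cdot\xi-Y\zeta\cdot\zeta\le Z(\xi-\zeta)\cdot(\xi-\zeta)+3K(|\xi|^2+|\zeta|^2)\quad\text{for all }\xi,\zeta\in\mathbb R^n .
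\]
Taking $\zeta=0$ or $\xi=0$ gives $X\le2HI$ and $Y\ge-2HI$ for large $L$. Taking $\xi=\zeta$ shows that $Y-X+6KI\ge0$, and taking $\xi=-\zeta=e$ shows that this matrix has an eigenvalue at least $2H$. Hence, for large $L$,
\[
	G(X)\le2n\Lambda H,\qquad G(Y)\ge-2n\Lambda H,\qquad G(Y)-G(X)\ge2\lambda H-6n\Lambda K\ge\lambda H .
\]
We insert these bounds in \eqref{subtract}, using the one for $G(X)$ if $A_1\ge A_2$ and the one for $G(Y)$ otherwise. This yields
\[
	K+2\ge\big(\lambda\min\{A_1,A_2\}-2n\Lambda|A_1-A_2|\big)H\ge\tfrac\lambda2A_1P\ge2^{-1-|\gamma|}\lambda\min\{P,P^{1+\gamma}\}.
\]
Since $\gamma>-1$ and $P\ge L/2$, this is impossible for large $L$.
\end{proof}

\begin{lemma}[Continuity in time]\label{lem:time}
There is $\rho\in(0,R^2/2)$ such that $|v(x,-\rho)-v(0,0)|\le R$ for $|x|\le2\rho$.
\end{lemma}

\begin{proof}
We use a translate of a multiple of $|x|^\kappa$ that is tangent to $q\cdot x$ at the origin. Define $\xi$ by $|\xi|^{\kappa-2}\xi=q$, and for $N\ge1$ set
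\[
	\Psi(x)=\frac{|\xi+N\omega x|^\kappa-|\xi|^\kappa}{\kappa N\omega}.
\]
Then $\Psi(0)=0$ and $D\Psi(0)=q$. The eigenvalues of $D^2\Psi$ lie between $N\omega|\xi+N\omega x|^{\kappa-2}$ and $\kappa-1$ times this number. For $|x|\le1$, Taylor's formula gives
\[
	\Psi(x)-q\cdot x\ge N\omega|x|^2\int_0^1(1-\ell)|\xi+\ell N\omega x|^{\kappa-2}\,d\ell\ge c_0N\omega|x|^\kappa
\]
with $c_0>0$ universal. Indeed, by homogeneity the integral is at least $c_0\max\{|\xi|,N\omega|x|\}^{\kappa-2}$, and either $|\xi|=1$ or $\omega=1$. Moreover, at points of $B_1$ where $D\Psi\ne0$,
\[
	|D\Psi|^\gamma F(D^2\Psi)\le(M-2)\omega,\qquad\text{where }M=2+n\Lambda\kappa N(1+N)^{1+\gamma}.
\]

With $C$ from Lemma~\ref{lem:space}, fix $N$ so that $c_0NR^\kappa\ge4$ and $C|x|^{1/2}\le R/2+c_0N|x|^\kappa$ in $B_R$. Then
\[
	W(x,t)=u(0,-\rho)+\omega R/2+\Psi(x)+M\omega(t+\rho)
\]
lies above $u$ on the bottom and the side of $B_R\times(-\rho,0)$. If $u>W$ somewhere in this cylinder, then $u-W-\varepsilon/|t|$ has an interior maximum for small $\varepsilon$. If $D\Psi\ne0$ there, Definition~\ref{def:visc}(i) gives $M\omega\le(M-1)\omega$. If $D\Psi=0$ there, Lemma~\ref{lem:vertex} gives $M\omega\le\omega$. Both are absurd, so $u\le W$.

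Evaluating at the origin and using symmetry, we obtain $|v(0,0)-v(0,-\rho)|\le R/2+M\rho$. By Lemma~\ref{lem:space}, it remains to choose $\rho$ with $C\sqrt{2\rho}+M\rho\le R/2$.
\end{proof}

\section{Improvement of flatness at the boundary}\label{sec:step}
In this section $u$ is a solution in $\Omega\cap Q_1$, continuous up to the boundary, and $v$ is given by \eqref{v}. We assume that, for some $\sigma>0$,
\begin{equation}\label{small}
	\Omega\text{ is $\sigma$-flat in }Q_1,\qquad|f|\le\sigma\omega,\qquad|v|\le\sigma\ \text{ on }\partial_p\Omega\cap Q_1,
\end{equation}
and we write $E=|x|^2+|t|+\sigma$. Since $x_n\ge-\sigma$ in $\Omega\cap Q_1$, decreasing the coefficient of $x_n$ in a lower bound by $k\ge0$ costs at most $kE$.

\subsection{A Hopf principle near a plane of nonzero slope}
The barrier below is the classical one of Hopf, placed in a slanted cylinder as in the proof of the parabolic strong maximum principle; see \cite{Nir53}. We use it slightly beyond its zero set. This allows the hypothesis to contain a constant error that is absent from the conclusion.

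\begin{lemma}[Hopf principle]\label{lem:hopf}
For each $\rho\in(0,\frac1{10})$ there is $c=c(\rho)\in(0,\rho)$, otherwise universal, with the following property. Assume \eqref{small} with $\sigma\le c$, and let
\[
	|a|\le2,\qquad|q+a\omega e_n|\ge\rho,\qquad|z|\le\tfrac12,\qquad z_n\ge3\rho,\qquad-\tfrac12\le s\le-\rho .
\]
Suppose that
\[
	v\ge ax_n-c\ \text{ in }\Omega\cap\big(B_{|z|+2\rho}\times(s,0)\big)\qquad\text{and}\qquad v(\cdot,s)\ge ax_n+\rho\ \text{ in }B_{2\rho}(z).
\]
Then $v\ge(a+c)x_n-E/c$ in $\Omega\cap Q_c$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\rho$. Let $z(t)$ be the affine path with $z(s)=z$ and $z(0)=\rho e_n$. For $A,B,\nu>0$ and $\varepsilon\in(0,\rho^2]$ to be chosen, set
\[
	y=x-z(t),\qquad h=\rho^2-|y|^2,\qquad\varphi=\nu e^{-Bt}(e^{Ah}-1),\qquad\mathcal T=\{s\le t<0,\ h\ge-\varepsilon\}.
\]
In $\mathcal T$ we have $|y|<2\rho$, $|x|<|z|+2\rho$ and $|h_t|\le2$.

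Let $\Psi=q\cdot x+\omega(ax_n+\varphi)$. As long as $|D\varphi|\le\rho/2$, we have $\rho/2\le|D\Psi|\le4$. Since $D^2\varphi=\nu e^{Ah-Bt}(4A^2y\otimes y-2AI)$, it follows that
\[
	|D\Psi|^\gamma F(D^2\Psi)-\Psi_t\ge\omega\nu e^{Ah-Bt}\big[c_1A^2|y|^2-C_1A+B(1-e^{-Ah})\big]\quad\text{in }\mathcal T,
\]
with $c_1,C_1>0$ independent of $A$, $B$, $\nu$ and $\varepsilon$. Choose $A$, then $B$, then $\varepsilon$, so that
\[
	c_1A^2\rho^2/4\ge C_1A+2,\qquad B(1-e^{-3A\rho^2/4})\ge C_1A+1,\qquad B(e^{A\varepsilon}-1)\le1 .
\]
The bracket is then at least $1$. For $|y|\ge\rho/2$ this follows from the first and third conditions, and for $|y|\le\rho/2$ from the second. Next choose $\nu$ so that $\varphi\le\rho$ and $|D\varphi|\le\rho/2$ in $\mathcal T$. If $c<\nu e^{-A\varepsilon}$, we obtain
\begin{equation}\label{strict}
	\Psi_t<|D\Psi|^\gamma F(D^2\Psi)-\|f\|_{L^\infty}\quad\text{and}\quad D\Psi\neq0\quad\text{in }\mathcal T .
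\end{equation}

On the bottom of $\mathcal T$ we have $\varphi\le\rho\le v-ax_n$. On the part of its side in $\overline\Omega$, we have $\varphi\le-\nu(1-e^{-A\varepsilon})\le-c\le v-ax_n$ if $c$ is small. On $\partial_p\Omega\cap\mathcal T$ we have $|x_n|\le\sigma$. There $v-ax_n\ge-3\sigma$, while $|y|\ge\rho-\sigma$ gives $h\le2\rho\sigma$ and $\varphi\le C\sigma$. Thus, for a suitable $C_2$,
\begin{equation}\label{compare}
	v>ax_n+\varphi-C_2\sigma
\end{equation}
on these three sets.

Suppose that \eqref{compare} fails somewhere in $\overline\Omega\cap\mathcal T$, and take such a point with the least time. It belongs to none of the three sets, so a backward cylinder at this point lies in $\Omega\cap\mathcal T$. In that cylinder $\Psi-C_2\sigma\omega$ touches $u$ from below, and Remark~\ref{rmk:past}, applied to $-u$, contradicts \eqref{strict}. So \eqref{compare} holds in $\Omega\cap\mathcal T$.

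Finally, $h(0,0)=0$ and $D\varphi(0,0)=2A\nu\rho e_n$. For small $c$ we thus have $Q_c\subset\mathcal T$ and $\varphi\ge2A\nu\rho x_n-C(|x|^2+|t|)$ in $Q_c$. The lemma follows after decreasing $c$ once more.
\end{proof}

At the price of a small tilt, a constant error can be removed from any plane, even one of zero slope.

\begin{corollary}\label{cor:tilt}
For each $\varepsilon\in(0,\frac12]$ there is $\delta=\delta(\varepsilon)\in(0,\varepsilon/32)$, otherwise universal, with the following property. Assume \eqref{small} with $\sigma\le\delta$, and let $|a|\le1$. If $v\ge ax_n-\delta$ in $\Omega\cap Q_{1/2}$, then
\[
	v\ge(a-\varepsilon)x_n-E/\delta\quad\text{in }\Omega\cap Q_\delta .
\]
\end{corollary}

\begin{proof}
Let $\rho=\varepsilon/32$ and $\delta=c(\rho)/2$. One of the numbers $a'\in\{a-\varepsilon/2,\,a-\varepsilon\}$ satisfies $|q+a'\omega e_n|\ge\rho$. Indeed, if $\omega\le1/4$, then $|q|=1$ and both do. If $\omega>1/4$, the two vectors are more than $\varepsilon/8$ apart.

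In $\Omega\cap Q_{1/2}$ we have $v-a'x_n\ge-\delta-\sigma\ge-c(\rho)$, and where $x_n\ge1/8$ we have $v-a'x_n\ge\varepsilon/16-\delta\ge\rho$. Apply Lemma~\ref{lem:hopf} to $a'$ with $z=e_n/4$ and $s=-1/8$, and then decrease the coefficient of $x_n$ to $a-\varepsilon$.
\end{proof}

\subsection{The alternative}
We can now close the angle between the two planes.

\begin{lemma}[Improvement of flatness]\label{lem:step}
There are universal constants $\delta,\sigma,\tau\in(0,1)$ and $\theta\in[\frac12,1)$, with $4^{|\gamma|}\tau^2\le1$, for which the following holds. If \eqref{small} is satisfied and
\[
	|v|\le x_n+\delta\quad\text{in }\Omega\cap Q_1,
\]
then there is $a\in[-1,1]$ such that
\[
	|v-ax_n|\le\theta(x_n+\delta\tau)\quad\text{in }\Omega\cap\big(B_\tau\times(-4^{|\gamma|}\tau^2,0)\big).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $q_n\ge0$. Then $|q+\omega e_n|\ge1$, so the upper plane has nonzero slope. We fix the constants in the following order:
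\[
	\eta=\delta(1/2),\qquad R=\eta/8,\qquad\rho\text{ from Lemma~\ref{lem:time}},\qquad c=c(\rho),\qquad\delta=\delta(c/2),
\]
and then $\tau=\delta^2/(4+4^{1+|\gamma|})$ and $\sigma=\delta^2\tau/4$. Note that $\sigma<\delta<c<\rho<R/2$.

\medskip
\noindent(\textbf{Case 1}: $v(z,t_1)<z_n-\eta$ at some point $(z,t_1)\in\Omega\cap Q_{1/2}$.)
Since $v(z,t_1)\ge-z_n-\delta$, we have $z_n>2R$. So $Q_R(z,t_1)\subset\Omega\cap Q_1$, and Lemma~\ref{lem:time} gives
\[
	v(x,t_1-\rho)\le z_n-\eta+R\le x_n-\rho\quad\text{for }x\in B_{2\rho}(z).
\]
We apply the mirror image of Lemma~\ref{lem:hopf} to the upper plane $x_n$, with $s=t_1-\rho$. We apply Corollary~\ref{cor:tilt} to the lower plane $-x_n$, with $\varepsilon=c/2$. Together they yield
\[
	-(1+c/2)x_n-E/\delta\le v\le(1-c)x_n+E/\delta\quad\text{in }\Omega\cap Q_\delta,
\]
that is, $|v+\frac{3c}4x_n|\le(1-\frac c4)x_n+E/\delta$.

\medskip
\noindent(\textbf{Case 2}: $v\ge x_n-\eta$ in all of $\Omega\cap Q_{1/2}$.)
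Then $|v-x_n|\le\eta$ there. Corollary~\ref{cor:tilt} and its mirror image, with $\varepsilon=1/2$, yield
\[
	|v-x_n|\le\tfrac12x_n+E/\eta\quad\text{in }\Omega\cap Q_\eta .
\]

In both cases $|v-ax_n|\le\theta'x_n+E/\delta$ in $\Omega\cap Q_\delta$, where $|a|\le1$ and $\frac12\le\theta'\le1-\frac c4$. The cylinder $B_\tau\times(-4^{|\gamma|}\tau^2,0)$ lies in $Q_\delta$, and $E/\delta\le\delta\tau/2\le\theta'\delta\tau$ in it. This proves the lemma with $\theta=1-c/4$.
\end{proof}

\section{Boundary \texorpdfstring{$C^{1,\alpha}$}{C1,a}-estimates on general boundaries}\label{sec:gen}
Let $\delta$, $\sigma$, $\tau$ and $\theta$ be as in Lemma~\ref{lem:step}. Fix a universal $\alpha_0>0$ such that $\tau^{\alpha_0}\ge\theta$ and $\alpha_0<\min\{1,\frac1{1+\gamma}\}$, and put
\[
	\bar\alpha=\frac{\alpha_0}{\max\{1,1+\gamma\}} .
\]
In this section $\alpha$ is any number in $(0,\alpha_0]$. We denote by $\beta_+$ and $\beta_-$ the larger and the smaller of $\frac{1+\alpha}2$ and $\frac{1+\alpha}{2-\alpha\gamma}$. Both lie in $(\frac12,1)$. In Theorems~\ref{thm:deg} and~\ref{thm:sing}, the data have time exponent $\beta_+$ and the conclusion has time exponent $\beta_-$.

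We first treat small data. No additional hypothesis is needed here when $\gamma<0$.

\begin{lemma}\label{lem:iterate}
Let $d=|x|^{1+\alpha}+|t|^{\beta_+}$. There are $\varepsilon\in(0,1)$ and $C>0$, depending only on $\alpha$ and universal quantities, with the following property. Let $u$ be a solution in $\Omega\cap Q_1$, continuous up to the boundary. Suppose that $\Omega$ is $\varepsilon d$-flat in $Q_1$, that $|f|\le\varepsilon$, and that for some $|p|\le1$,
\[
	|u-p\cdot x|\le\varepsilon\ \text{ in }\Omega\cap Q_1\qquad\text{and}\qquad|u-p\cdot x|\le\varepsilon d\ \text{ on }\partial_p\Omega\cap Q_1 .
\]
Then there is $q\in p+\mathbb Re_n$ with $|q|\le C$ and $|u-q\cdot x|\le C(|x|^{1+\alpha}+|t|^{\beta_-})$ in $\Omega\cap Q_1$.
\end{lemma}

\begin{proof}
Put $r_k=\tau^k$ and $\omega_k=r_k^\alpha$. We construct $q_k\in p+\mathbb Re_n$, with $q_0=p$ and $|q_{k+1}-q_k|\le\omega_k$, such that
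\begin{equation}\label{induction}
	|u-q_k\cdot x|\le\omega_k(x_n+\delta r_k)\quad\text{in }\Omega\cap Q_{r_k}^{m_k},\qquad\text{where }m_k=\max\{|q_k|,\omega_k\},
\end{equation}
and such that the height $T_k=m_k^{-\gamma}r_k^2$ of this cylinder is at most $1$. For $k=0$ this holds if $3\varepsilon\le\delta$.

Suppose that $q_0,\dots,q_k$ have been found. Then $r_k^\alpha\le m_k\le1+(1-\tau^\alpha)^{-1}$. For either sign of $\gamma$, this implies
\begin{equation}\label{times}
	T_k\le T_k^{\beta_+}\le Cr_k^{1+\alpha}\qquad\text{and}\qquad r_k^{1+\alpha}\le CT_k^{\beta_-}.
\end{equation}
In particular $d\le Cr_k^{1+\alpha}$ in $Q_{r_k}^{m_k}$. Rescale by \eqref{scaling} with $(r,m)=(r_k,m_k)$, and take $(q,\omega)=(q_k/m_k,\omega_k/m_k)$ in \eqref{v}. Then
\[
	v(x,t)=\frac{u(r_kx,T_kt)-r_kq_k\cdot x}{r_k^{1+\alpha}},
\]
and \eqref{induction} reads $|v|\le x_n+\delta$. We check \eqref{small}. The rescaled domain is $C\varepsilon$-flat, and $|\tilde f|/\omega\le\varepsilon T_k/r_k^{1+\alpha}\le C\varepsilon$. On $\partial_p\Omega\cap Q_{r_k}^{m_k}$ we have
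\[
	|u-q_k\cdot x|\le\varepsilon d+|q_k-p|\,|x_n|\le C\varepsilon r_k^{1+\alpha}.
\]
So \eqref{small} holds if $\varepsilon$ is small, independently of $k$.

Let $a$ be given by Lemma~\ref{lem:step}, and set $q_{k+1}=q_k+a\omega_ke_n$. Clearly $m_{k+1}\le2m_k$. Also $m_{k+1}\ge m_k/4$, because $|q_{k+1}|\ge m_k/2$ if $\omega_k\le m_k/2$, and $\omega_{k+1}\ge m_k/4$ otherwise. Hence $T_{k+1}\le4^{|\gamma|}\tau^2T_k\le1$. Since $\theta\le\tau^\alpha$, Lemma~\ref{lem:step} gives \eqref{induction} for $k+1$.

The limit $q=\lim q_k$ satisfies $|q-q_k|\le C\omega_k$, so $|u-q\cdot x|\le Cr_k^{1+\alpha}$ in $\Omega\cap Q_{r_k}^{m_k}$. Given $(x,t)\in\Omega\cap Q_1$, take the last $k$ for which $(x,t)\in Q_{r_k}^{m_k}$. Then $|x|\ge r_{k+1}$ or $|t|\ge T_{k+1}$, and \eqref{times} gives $r_k^{1+\alpha}\le C(|x|^{1+\alpha}+|t|^{\beta_-})$.
\end{proof}

It remains to reach small data by scaling.

\begin{proof}[Proof of Theorems~\ref{thm:deg} and~\ref{thm:sing}]
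Subtract a constant so that $g(0,0)=0$. By hypothesis there are $p\in\mathbb R^n$, $N\ge1$ and $b\ge\beta_+$ such that $|u|,|f|,|p|\le N$, the set $\Omega$ is $N(|x|^{1+\alpha}+|t|^b)$-flat in $Q_1$, and
\[
	|g-p\cdot x|\le N(|x|^{1+\alpha}+|t|^{\beta_+})\quad\text{on }\partial_p\Omega\cap Q_1 .
\]
Here $b=\beta_+$, except in case (a) of Theorem~\ref{thm:sing}, where we take the larger of $\beta_+$ and the given exponent. Rescale by \eqref{scaling} with $r,T<1$. Then $\tilde u$ satisfies the hypotheses of Lemma~\ref{lem:iterate}, with the vector $p/m$, provided that
\begin{gather}
	\frac Nm+\frac1{rm}\sup_{\Omega\cap Q_r^m}|u|\le\varepsilon,\label{norm1}\\
	N\left(\frac{T+r^{1+\alpha}+T^{\beta_+}}{rm}+r^\alpha+\frac{T^b}r\right)\le\varepsilon.\label{norm2}
\end{gather}

Suppose first that $b>\frac1{2+\gamma}$. This covers case (a), and it always holds for $\gamma\ge0$ because $\beta_+>\frac12$. Take $m=M/r$ with $M=2N/\varepsilon$, so that \eqref{norm1} holds. Then $T=M^{-\gamma}r^{2+\gamma}$, and the left-hand side of \eqref{norm2} tends to $0$ with $r$.

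In case (b), the left-hand side of \eqref{norm1} is at most $(N+K+Km^{|\gamma|/2})/m$. Fix $m$ so large that this is at most $\varepsilon$. Then $T$ is a fixed multiple of $r^2$, and again the left-hand side of \eqref{norm2} tends to $0$ with $r$.

In each case Lemma~\ref{lem:iterate} applies for some $r$ and $m$ depending only on the stated quantities. Scaling back, we find $q\in p+\mathbb Re_n$ with $|q|\le C$ and
\begin{equation}\label{final}
	|u-q\cdot x|\le C(|x|^{1+\alpha}+|t|^{\beta_-})
\end{equation}
in $\Omega\cap Q_r^m$. Since $u$ is bounded, \eqref{final} holds in the rest of $\Omega\cap Q_1$ with a larger $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Apply the preceding proof to $u+p\cdot x$ in $\Omega=Q_1^+$, with $\alpha=\alpha_0$ and $b=1$. Then \eqref{final} gives $|u-ax_n|\le C(|x|^{1+\alpha_0}+|t|^{\beta_-})$ with $|a|\le C$. For $\gamma\le0$ this is the assertion. For $\gamma>0$ it implies the assertion, because $\bar\alpha=\frac{\alpha_0}{1+\gamma}$ satisfies $\frac{1+\bar\alpha}{2-\bar\alpha\gamma}\le\frac{1+\alpha_0}2$.
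\end{proof}

\begin{remark}
Conditions (a) and (b) were used only to make $T^b/r$ small while keeping \eqref{norm1}. In \cite{Yun25} the proof of the singular case is omitted as being the same as that of the degenerate case. This initial scaling is the step that does not carry over.
\end{remark}

\section{A counterexample for the singular equations}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Define $\mu\in(0,1)$ by $1/b=2+\gamma(1-\mu)$. For $t<0$ we look for a solution of the form
\[
	u(x,t)=|t|^{\mu b}\phi(y),\qquad y=x_n/|t|^b,\qquad\phi'>0 .
\]
The equation becomes $(\phi')^\gamma\phi''=bG$, where $G=y\phi'-\mu\phi$. We write it as the system
\[
	\phi'=\max\{W,0\}^{\frac1{1+\gamma}},\qquad W'=(1+\gamma)bG,
\]
whose right-hand side is $C^1$ because $\gamma<0$. We impose $\phi(0)=1$ and $\phi'(0)=P>0$, so that $G(0)=-\mu$.

\medskip
\noindent(\textbf{Step 1}: the choice of $P$.)
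Follow the solution for $y>0$ as long as $W>0$ and $G<0$. On this interval $0<\phi'\le P$ and $1\le\phi\le1+Py$, so there is no blow-up. If the interval is bounded, exactly one of the following occurs at its endpoint:
\begin{enumerate}[label=(\Roman*)]
	\item $W=0$, and then $G=-\mu\phi<0$ and $W'<0$;
	\item $G=0$, and then $W>0$, $\phi''=0$ and $G'=(1-\mu)\phi'>0$.
\end{enumerate}
Both crossings are transversal, so the corresponding sets of $P$ are open and disjoint.

If $P\le\mu/2$, then $G\le-\mu/2$ on the part of the interval where $y\le1$. Hence (I) occurs for small $P$. For large $P$, let $y_P=\frac1{(1-\mu)P}$. On the part of the interval where $y\le y_P$ we have $|G|\le\mu\phi\le C$, so $\phi'/P\to1$ uniformly there as $P\to\infty$. If the interval contained $y_P$, we would have
\[
	G(y_P)\ge\frac{1-o(1)}{1-\mu}-\mu\Big(1+\frac1{1-\mu}\Big)=1-\mu-o(1)>0,
\]
which is impossible. Hence (II) occurs for large $P$. Since $(0,\infty)$ is connected, there is a $P$ for which $W>0$ and $G<0$ on all of $[0,\infty)$. We fix this $P$.

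\medskip
\noindent(\textbf{Step 2}: the behavior at infinity.)
As $W$ stays positive, $\int_0^\infty|G|<\infty$. Since $(y^{-\mu}\phi)'=y^{-1-\mu}G<0$, the function $y^{-\mu}\phi$ decreases to a limit $c\ge0$. If $c=0$, then
\[
	\phi(y)=y^\mu\int_y^\infty z^{-1-\mu}|G(z)|\,dz\le C/y,
\]
contrary to $\phi\ge1$. So $c>0$.

\medskip
\noindent(\textbf{Step 3}: the zero of $\phi$.)
Follow the solution for $y<0$ as long as $\phi>0$. There $G<0$, so $\phi'\ge P$ and $|y|\le1/P$. The integral of $|G|=|y|\phi'+\mu\phi$ over this interval is at most $2/P$, so $W$ stays bounded. The solution therefore continues to a point $y=-K$ where $\phi=0$.

\medskip
The function $u$ is thus a smooth solution with $D_nu>0$ in $\Omega$, and it vanishes on $\{x_n=-K|t|^b\}$. By Step 2, $u\to cx_n^\mu$ locally uniformly in $\{x_n>0\}$ as $t\to0$, and $0\le u\le C(|x_n|^\mu+|t|^{\mu b})$. So $u$ extends continuously to $\overline\Omega$ with $u(x,0)=cx_n^\mu$.
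\end{proof}

The example remains a viscosity solution if the top $\{t=0,\ x_n>0\}$ is counted as part of $\Omega$. There Definition~\ref{def:visc}(i) holds by Remark~\ref{rmk:past}, and condition (ii) is void because $u$ is strictly increasing in $x_n$.

\end{document}
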